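\documentclass[a4paper]{amsart}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[a4paper,hmargin=26mm,vmargin=28mm]{geometry}

\DeclareMathOperator\Hom{Hom}
\DeclareMathOperator\End{End}
\DeclareMathOperator\Ext{Ext}
\DeclareMathOperator\soc{soc}
\DeclareMathOperator\add{add}
\DeclareMathOperator\fadim{fadim}
\DeclareMathOperator\domdim{domdim}
\DeclareMathOperator\codomdim{codomdim}
\DeclareMathOperator\pd{pd}
\def\fs{\mathfrak{s}}
\def\edge{\rightsquigarrow}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{prop}[equation]{Proposition}
\newtheorem{cor}[equation]{Corollary}
\newtheorem{lem}[equation]{Lemma}
\theoremstyle{definition}
\newtheorem{dfn}[equation]{Definition}
\theoremstyle{remark}
\newtheorem{exmp}[equation]{Example}

\title[Faithful modules and dominant dimensions]{Faithful modules, dominant dimensions and a converse to the Nesbitt--Thrall theorem}
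\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{16L60, 16E10, 16G10, 16D90}
\keywords{Double centraliser property, dominant dimensions, Nakayama conjecture, QF-1 algebras, cellular algebras}

\begin{document}

\begin{abstract}
Thrall's double centraliser condition on all faithful modules does not characterise self-injective algebras. By a recent counterexample, neither does Nakayama's condition of infinite dominant dimension. We prove that the combination of the two does: a split algebra with $n$ simple modules is self-injective if and only if its dominant dimension relative to every faithful module is at least $n+3$. This bound is optimal up to an additive constant. We also prove a two-sided form of Nakayama's conjecture with the sharp bound $n-1$. As applications, we solve Thrall's problem for cellular algebras and for tensor products, and we disprove the QF-1 conjecture of Cruz and Marczinzik.
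\end{abstract}

\maketitle

\section{Introduction}

Throughout, $K$ is a field and $D=\Hom_K(-,K)$. Algebras are finite dimensional and split over $K$, and modules are finite dimensional left modules. A module $T$ over an algebra $A$ is also a module over $A':=\End_A(T)$. It has the \emph{double centraliser property} if the natural map $A\to\End_{A'}(T)$ is onto. The following number measures how strongly this property holds.

\begin{dfn}\label{deffadim} The \emph{faithful dimension} $\fadim T$ is $0$ if $T$ is not faithful, and is $1$ if $T$ is faithful without the double centraliser property. In all other cases,
$$\fadim T:=1+\inf\{i\geq1\mid \Ext^i_{A'}(T,T)\neq0\}.$$
\end{dfn}

Equivalently (\cite{AS}, \cite{BS}), $\fadim T$ is the supremum of the lengths $d$ of exact sequences $0\to A\to T_1\to\cdots\to T_d$ built from successive left $\add(T)$-approximations. It is therefore also called the dominant dimension of $A$ relative to $T$ (\cite{Cr}). The definition in \cite{KSX} and \cite{HX} omits the approximation condition.

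\begin{exmp}\label{ex1} If $A$ is self-injective, then every faithful module $T$ is a generator, so $\fadim T=\infty$. The double centraliser property of $T$ is the theorem of Nesbitt and Thrall \cite{NT}.
\end{exmp}

\begin{exmp} If $T$ is faithful, projective and injective, then $\fadim T$ is the classical dominant dimension $\domdim A$ (\cite{Mu}).
\end{exmp}

It is much easier to see that a module is faithful than to compute its double centraliser, so one wants to know when faithfulness is enough. Building on \cite{KSX}, Hu and Xiao \cite{HX} proved that it is enough for tilting modules over a quasi-hereditary algebra with a simple preserving duality. This gives one half of many Schur--Weyl dualities. Here we ask which algebras behave as in Example \ref{ex1}.

There are two classical approaches. Thrall \cite{Th} considered all faithful modules but no Ext groups. He called $A$ a \emph{QF-1 algebra} if $\fadim T\geq2$ for every faithful $T$. Such an algebra need not be self-injective, and his problem of characterising these algebras internally is open. It has been solved, for instance, for commutative algebras \cite{Fl}, algebras with radical square zero \cite{R} and Morita algebras \cite{ChM}.

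Nakayama \cite{Na} considered all Ext groups but only the projective-injective module. He conjectured that $\domdim A=\infty$ forces $A$ to be self-injective. Yamagata \cite{Y} conjectured that a finite bound depending on the number of simple modules suffices; see \cite{Ma} for positive cases. Both conjectures were recently disproved in \cite{O}.

Our first main result says that the conclusions of both conjectures hold once all faithful modules are admitted. It requires no finiteness condition on homological dimensions and no projective-injective module.

\begin{thm}\label{main1} Let $A$ be an algebra with $n$ simple modules. The following are equivalent.
\begin{enumerate}
\item $A$ is self-injective.
\item $\fadim T=\infty$ for every faithful $A$-module $T$.
\item $\fadim T\geq n+3$ for every faithful $A$-module $T$.
\end{enumerate}
\end{thm}

The number $n+3$ cannot be replaced by $n-1$ (Example \ref{sharp}). The proof rests on a formula which expresses the least faithful dimension of a module with a given direct summand as the length of a shortest path (Proposition \ref{path}).

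For a module $Z$, let $\domdim Z$ be the least degree of a non-projective term in its minimal injective resolution, and define $\codomdim Z$ dually. Nakayama's conjecture predicted that a non-self-injective algebra has a projective module of finite dominant dimension. Our second main result shows that a weaker prediction is true, with the best possible bound.

\begin{thm}\label{main2} Let $A$ be a non-self-injective algebra with $n$ simple modules. Then there is an indecomposable module $Z$ whose projective cover is not injective and which satisfies $\domdim Z\leq n-1$. Thus an algebra with $n$ simple modules is self-injective if and only if
$$\domdim Z+\codomdim Z\geq n$$
for every indecomposable module $Z$.
\end{thm}

Our third main result solves Thrall's problem for two large classes. The first contains the Schur, Hecke and Brauer algebras which occur in Schur--Weyl duality.

\begin{thm}\label{main3}
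\begin{enumerate}
\item A cellular algebra is QF-1 if and only if it is self-injective.
\item Let $A$ and $B$ be connected non-simple algebras. Then $A\otimes_KB$ is QF-1 if and only if $A$ and $B$ are self-injective.
\end{enumerate}
In particular, an arbitrary algebra $A$ is self-injective if and only if $A[x]/(x^2)$ is QF-1, if and only if $A\otimes_KA^{\rm op}$ is QF-1.
\end{thm}

We do not solve Thrall's problem in general, and our last result shows one of the obstacles. A \emph{higher Auslander algebra} of global dimension $g\geq2$ is one with $\domdim A=g$. The \emph{strong global dimension} of an algebra is the supremum of the lengths $l$ of indecomposable minimal complexes $C_l\to\cdots\to C_0$ of projective modules with $C_l\neq0\neq C_0$.

\begin{thm}\label{main4} Let $A$ be a higher Auslander algebra of global dimension $g\geq2$. Write $A=Q\oplus P$, where $Q$ is injective and $P$ has no injective summand. Suppose that $\Hom_A(Q,P)=0$, so that $Q$ is an ideal. Then $A$ is QF-1 if and only if $A/Q$ has strong global dimension less than $g$.
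\end{thm}

Cruz and Marczinzik \cite{CM} conjectured that a higher Auslander algebra of even global dimension $g$ is QF-1 whenever $\pd\tau\Omega^{g-1}(DA)\leq g-1$. This is known for Nakayama algebras \cite{HSZ}. Theorem \ref{main4} yields a counterexample with $g=6$ (Example \ref{counter}).

The paper is arranged as follows. Section 2 describes how the faithful dimension changes when a summand is added. In Section 3 we construct suitable faithful modules and prove Theorem \ref{main1}. Section 4 contains the proof of Theorem \ref{main2}, and Section 5 those of Theorems \ref{main3} and \ref{main4}.

\section{The faithful dimension of a direct sum}

In this section we extend a criterion of Morita to all degrees and deduce the shortest path formula.

Let $M,X,Y$ be $A$-modules. We define a complex $C^M(X,Y)$ by $C_0^M(X,Y):=\Hom_A(X,Y)$ and
$$C^M_i(X,Y):=\Hom_A(M,Y)\otimes\End_A(M)^{\otimes(i-1)}\otimes\Hom_A(X,M)\qquad(i\geq1),$$
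with tensor products over $K$ and differential
$$f_0\otimes\cdots\otimes f_i\mapsto\sum_{j=0}^{i-1}(-1)^jf_0\otimes\cdots\otimes f_jf_{j+1}\otimes\cdots\otimes f_i .$$
This is the morphism complex in Drinfeld's dg quotient by $M$ (\cite{Dr}). By the bar resolution, it is the cone of the composition map
$$\Hom_A(M,Y)\otimes^{\mathbf L}_{\End_A(M)}\Hom_A(X,M)\longrightarrow\Hom_A(X,Y).$$
Let $H^M_i(X,Y)$ be its homology, and set
$$h_M(X,Y):=\inf\{i\mid H_i^M(X,Y)\neq0\}.$$

\begin{lem}\label{basic}
\begin{enumerate}
\item $H_0^M(X,Y)$ is the quotient of $\Hom_A(X,Y)$ by the maps factoring through $\add(M)$. Hence $h_M(A,Y)>0$ if and only if $M$ generates $Y$, and $h_M(X,DA)>0$ if and only if $M$ cogenerates $X$.
\item If $X$ or $Y$ lies in $\add(M)$, then $h_M(X,Y)=\infty$.
\item A short exact sequence which stays exact under $\Hom_A(M,-)$ induces a long exact sequence of the groups $H^M_i(A,-)$.
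\item $h_M(X,Y)=h_{DM}(DY,DX)$.
\item $h_M(A,DA)=\fadim M$.
\end{enumerate}
\end{lem}

\begin{proof} Parts (1), (3) and (4) are read off from the complex. In (2), one factor of the derived tensor product is projective, and the composition map is bijective. For (5), put $A'=\End_A(M)$. The dual of $DM\otimes^{\mathbf L}_{A'}M\to DA$ is the natural map $A\to\mathbf R\!\Hom_{A'}(M,M)$. So $DH_0^M(A,DA)$ and $DH_1^M(A,DA)$ are the kernel and cokernel of $A\to\End_{A'}(M)$, while $DH^M_{i+1}(A,DA)\cong\Ext^i_{A'}(M,M)$ for $i\geq1$.
\end{proof}

\begin{lem}\label{insert} Let $Z$ be indecomposable, and set
$$h:=h_M(X,Y),\qquad h':=h_{M\oplus Z}(X,Y),\qquad u:=h_M(X,Z)+h_M(Z,Y)+1 .$$
Then
$$\text{\rm(a)}\ \ h'\geq\min\{h,u\},\qquad \text{\rm(b)}\ \ h\geq\min\{h',u-1\},\qquad \text{\rm(c)}\ \ u\geq\min\{h',h+1\}.$$
\end{lem}

\begin{proof} Use the bar resolution of $\End_A(M\oplus Z)$ relative to the subalgebra spanned by the two projections. It shows that $H^{M\oplus Z}_*(X,Y)$ is the homology of the complex $C'$ spanned by tensors of composable maps from $X$ to $Y$ in which each intermediate object is $M$ or $Z$. Filter $C'$ by the number $s$ of intermediate objects $Z$. The part with $s=0$ is $C:=C^M(X,Y)$. By the long exact homology sequence, it suffices to show that $u$ is the least degree in which $C'/C$ has nonzero homology.

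Put $c=h_M(X,Z)$ and $d=h_M(Z,Y)$. For $s\geq1$, the $s$-th layer of the filtration is isomorphic to
$$C^M(Z,Y)\otimes C^M(Z,Z)^{\otimes(s-1)}\otimes C^M(X,Z)$$
with degrees raised by $s$. By the K\"unneth formula it has no homology below degree $c+d+s$. Hence $C'/C$ has no homology below degree $u$.

Suppose $u<\infty$. In the spectral sequence of $C'/C$, only the layer $s=1$ contributes to degree $u$, and only the first differential from $s=2$ can affect this contribution. Up to sign this differential is
\begin{align*}
H_d^M(Z,Y)\otimes H^M_0(Z,Z)\otimes H^M_c(X,Z)&\longrightarrow H_d^M(Z,Y)\otimes H^M_c(X,Z),\\
y\otimes z\otimes x&\longmapsto yz\otimes x-y\otimes zx .
\end{align*}
Therefore $H_u(C'/C)\cong H_d^M(Z,Y)\otimes_{\End_A(Z)}H_c^M(X,Z)$. This is nonzero, since both factors are nonzero and $\End_A(Z)$ is local.
\end{proof}

Taking $X=A$ and $Y=DA$, we recover Morita's criterion (\cite{Mo}; see also \cite[Section 5]{CMRS}).

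\begin{cor}\label{morita} Let $M$ be faithful and $Z$ indecomposable. If $\fadim(M\oplus Z)\geq2$, then $M$ generates or cogenerates $Z$. The converse holds if $\fadim M\geq2$. In particular, over a QF-1 algebra every faithful module generates or cogenerates each indecomposable module.
\end{cor}

\begin{dfn} A \emph{route} from $X$ to $Y$ is a sequence $X=Z_0,Z_1,\dots,Z_k=Y$ with $k\geq1$ and $Z_1,\dots,Z_{k-1}$ indecomposable. Its \emph{$M$-length} is $\sum_{j=1}^k\bigl(h_M(Z_{j-1},Z_j)+1\bigr)$. We write $\delta_M(X,Y)$ for the least $M$-length of a route from $X$ to $Y$.
\end{dfn}

For indecomposable $Z$ we clearly have $\delta_M(X,Y)\leq\delta_M(X,Z)+\delta_M(Z,Y)$.

\begin{prop}\label{path} We have $\delta_M(X,Y)=1+\min_Nh_{M\oplus N}(X,Y)$, where $N$ runs over all modules. In particular,
$$\min_N\fadim(M\oplus N)=\delta_M(A,DA)-1.$$
\end{prop}

\begin{proof} For indecomposable $Z$, Lemma \ref{insert}(a) gives $h_{M\oplus Z}+1\geq\delta_M$ on every pair of modules. Concatenating routes, we get $\delta_{M\oplus Z}\geq\delta_M$. Hence $h_{M\oplus N}+1\geq\delta_{M\oplus N}\geq\delta_M$ for all $N$.

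Conversely, let $Z_0,\dots,Z_k$ be a route of finite $M$-length $w$. We find $N$ with $h_{M\oplus N}(X,Y)+1\leq w$ by induction on $k$, for all $M$ at once. If $k=1$, take $N=0$. Let $k\geq2$. By induction we may assume that deleting intermediate terms always increases the $M$-length.

Apply Lemma \ref{insert} with $Z=Z_1$. For the pair $(Z_0,Z_2)$, our assumption says that $h>u$, so (c) gives $h'\leq u$. For the pair $(Z_{j-1},Z_j)$ with $j\geq3$, deleting $Z_2,\dots,Z_{j-1}$ shows that $h_M(Z_1,Z_j)>h+1$. Thus $u-1>h$, and (b) gives $h'\leq h$. So the route $Z_0,Z_2,\dots,Z_k$ has $(M\oplus Z_1)$-length at most $w$, and the induction hypothesis applies.
\end{proof}

\begin{exmp}\label{sharp} Let $A$ be the algebra with quiver $n\to\cdots\to2\to1$ and radical square zero, where $n\geq2$. Every faithful module has as a summand the sum $Q$ of the $n-1$ indecomposable projective-injective modules. The other indecomposables are the simple modules $L_1,\dots,L_n$. Here $L_1$ is projective and $L_n$ is injective. Dimension shifting gives $h_Q(L_i,L_j)=j-i$ for $i\leq j$, and $h_Q(L_i,L_j)=\infty$ otherwise. Thus $\delta_Q(A,DA)=n$, and every faithful module has faithful dimension at least $n-1$. Moreover, $\codomdim L_j=j-1$ and $\domdim L_j=n-j$, so the bound in Theorem \ref{main2} is sharp.
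\end{exmp}

\section{Tight modules and self-injectivity}

The aim of this section is to prove Theorem \ref{main1}. By Proposition \ref{path}, we need a faithful module $M$ and a short route from $A$ to $DA$.

All our statements are Morita invariant, so from now on $A$ is basic. Let $J$ be its radical and $e_1,\dots,e_n$ a complete set of primitive orthogonal idempotents. Put $P(i)=Ae_i$, $I(i)=D(e_iA)$ and $L(i)=P(i)/JP(i)$. The quiver of $A$ has an arrow $i\to j$ when $\Ext^1_A(L(i),L(j))\neq0$. If $e_jAe_i\neq0$, it contains a path from $i$ to $j$. Paths of length $0$ are allowed.

Let $\fs:=\{z\in A\mid Jz=zJ=0\}$. Every nonzero ideal meets $\fs$, so a module is faithful if no nonzero element of $\fs$ annihilates it. Fix a basis of each space $e_j\fs e_i$, and call each basis element $z$ an \emph{edge} $z:i\edge j$. The edges form a basis of $\fs$, and each spans an ideal of $A$. Let $\{z^*\}$ be the dual basis of $D\fs$.

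For $z:i\edge j$, extend $z^*|_{e_j\fs e_i}$ to a linear form $\phi_z$ on $e_jAe_i$, and regard $\phi_z$ as an element of $e_iI(j)$. Then $z\phi_z$ spans $\soc I(j)$, and all other edges annihilate $\phi_z$. The module
$$X_z:=A\phi_z\subseteq I(j)$$
has top $L(i)$ and socle $L(j)$. For any module $X$, let $\Phi(X)\subseteq D\fs$ be the space of forms vanishing on $\{z\in\fs\mid zX=0\}$. Then
\begin{equation}\label{Phi}
\Phi(X_z)=Kz^*,\qquad\Phi(P(i))=\bigoplus_{z\text{ leaves }i}Kz^*,\qquad\Phi(I(j))=\bigoplus_{z\text{ enters }j}Kz^* .
\end{equation}

\begin{dfn} A module $M=X_1\oplus\cdots\oplus X_m$ is \emph{tight} if $D\fs=\Phi(X_1)\oplus\cdots\oplus\Phi(X_m)$, each $\Phi(X_k)$ is nonzero, and each $X_k$ is of one of the following types:
\begin{enumerate}
\item a module with simple top and simple socle;
\item $P(i)$, where at least two edges leave $i$;
\item $I(j)$, where at least two edges enter $j$.
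\end{enumerate}
A vertex $t$ is \emph{$M$-regular} if $P(t)\in\add(M)$ and $P(t)\to L(t)$ is a right $\add(M)$-approximation.
\end{dfn}

Tight modules are faithful, and the dual of a tight module is tight. For example, $\bigoplus_zX_z$ is tight.

\begin{lem}\label{rad} If $M$ is tight and $g:X_k\to X_l$ is not an isomorphism, then $\fs\,g(X_k)=0$.
\end{lem}

\begin{proof} If $k\neq l$, then $\Phi(g(X_k))\subseteq\Phi(X_k)\cap\Phi(X_l)=0$. Let $k=l$. If $X_k$ has simple top, then $g(X_k)\subseteq JX_k$, which is annihilated by $\fs$. If $X_k$ has simple socle, then $g$ annihilates $\soc X_k\supseteq\fs X_k$.
\end{proof}

\begin{lem}\label{start} Let $M$ be tight and let $t$ be a vertex which is not $M$-regular. Then there is a module $N$, either zero or with top $L(t)$, such that $h_{M\oplus N}(A,L(t))\leq1$.
\end{lem}

\begin{proof} Write $L=L(t)$. We may assume that $h_M(A,L)\geq2$. Let $\pi:X\to L$ be a minimal right $\add(M)$-approximation, with kernel $R$. By Lemma \ref{basic}, $\pi$ is onto and $H_0^M(A,R)\cong H_1^M(A,L)=0$. So $M$ generates $R$.

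By minimality, $R$ contains no nonzero direct summand of $X$. Thus no component of a map $X_k\to R\subseteq X$ is an isomorphism, and Lemma \ref{rad} gives $\fs R=0$. It follows that
$$X^0:=\{x\in X\mid\fs x=0\}$$
has codimension at most $1$ in $X$. As $\fs$ annihilates no $X_k$, the module $X$ is indecomposable. It is not of type (3), since $I(j)/I(j)^0\cong D(e_j\fs)$. Hence $X$ is a quotient of $P(t)$. It is a proper quotient because $t$ is not $M$-regular.

Choose an edge $z$ with $zX\neq0$; it necessarily leaves $t$. Put $N:=P(t)/Kz$. Then $zN=0$ and $\dim N\geq\dim X$. So neither of $N$ and $X$ is a quotient of the other.

If $N\to L$ factored through $\add(M)$, it would factor through $\pi$ and give a surjection $N\to X$. Hence $h_M(N,L)=0$.

If $M$ generated $N$, there would be a surjection $X_k\to N$, since $N$ has simple top. Its composite with $N\to L$ would lift to a surjection $X_k\to X$. By Lemma \ref{rad} this would be an isomorphism, making $N$ a quotient of $X$. Hence $h_M(A,N)=0$. Now apply Lemma \ref{insert}(c) with $u=1$.
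\end{proof}

The next proposition is the key estimate.

\begin{prop}\label{key} Let $M$ be tight. Suppose that $P(a)\notin\add(M)$, that $I(b)\notin\add(M)$, and that the quiver contains a path from $b$ to $a$. Then $\fadim(M\oplus N)\leq n+2$ for some module $N$.
\end{prop}

\begin{proof} The vertex $a$ is not $M$-regular. Choose a shortest path $b=t_r\to\cdots\to t_0$ such that $t_0$ is not $M$-regular. Its vertices are distinct, so $r\leq n-1$, and $t_1,\dots,t_r$ are $M$-regular.

We claim that for $0\leq j\leq r$ there is a module $N_j$, whose top involves only $L(t_0),\dots,L(t_j)$, such that
$$h_{M\oplus N_j}(A,L(t_j))\leq j+1 .$$
For $j=0$ this is Lemma \ref{start}. Let $j\geq1$, put $M'=M\oplus N_{j-1}$, and choose a non-split exact sequence
$$0\to L(t_{j-1})\to E\to L(t_j)\to0 .$$
There is no nonzero map $N_{j-1}\to L(t_j)$, and every map $M\to L(t_j)$ factors through $P(t_j)$. So the sequence stays exact under $\Hom_A(M',-)$. By Lemma \ref{basic}(3), either $h_{M'}(A,L(t_j))\leq j+1$ or $h_{M'}(A,E)\leq j$.

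In the first case take $N_j=N_{j-1}$. Otherwise $h_{M'}(A,E)\leq j$, so $E\notin\add(M')$. A factorisation of $E\to L(t_j)$ through $\add(M')$ would lift to a surjective endomorphism of $E$ factoring through $\add(M')$, which is impossible. Hence $h_{M'}(E,L(t_j))=0$. By Lemma \ref{insert}(c), we can take $N_j=N_{j-1}\oplus E$. This proves the claim.

Proposition \ref{path} now gives $\delta_M(A,L(b))\leq r+2$. Applying Lemma \ref{start} to the $A^{\rm op}$-module $DM$ and the vertex $b$, we also get $\delta_M(L(b),DA)\leq2$. Thus $\delta_M(A,DA)\leq r+4\leq n+3$, and we conclude by Proposition \ref{path}.
\end{proof}

It remains to find a tight module satisfying the hypothesis. For this we need a weak form of Ringel's socle conditions \cite{R}, for which we include a short proof.

\begin{lem}\label{edge} Let $A$ be QF-1 and let $z:i\edge j$ be an edge. Then $z$ is the only edge leaving $i$ or the only edge entering $j$.
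\end{lem}

\begin{proof} Suppose that $z'\neq z$ leaves $i$ and $z''\neq z$ enters $j$. We choose vector spaces $V,W$ graded by the vertices, and for each edge $y:k\edge l$ a map $\rho_y:V_k\to W_l$. It is zero unless $y\in\{z,z',z''\}$.

If $z'\neq z''$, let $V$ have two basis vectors, placed at $i$ and at the source of $z''$. Let $W$ have two basis vectors, placed at $j$ and at the target of $z'$. In terms of matrix units, put $\rho_z=E_{11}$, $\rho_{z'}=E_{21}$ and $\rho_{z''}=E_{12}$. If $z'=z''$, let $V=V_i=K^3$, $W=W_j=K^3$, $\rho_z=1$ and $\rho_{z'}=E_{12}+E_{23}$.

Let $Z\subseteq\bigoplus_lI(l)\otimes W_l$ be generated by the elements $\sum_y\phi_y\otimes\rho_y(v)$ for $v\in V$. We may identify $Z/JZ$ with $V$ and $\soc Z$ with $W$, in such a way that each edge $y$ acts through $\rho_y$. The module
$$T:=Z\oplus A/(Kz+Kz'+Kz'')$$
is faithful. Moreover $z''T\subseteq zT$, and $z'$ annihilates every element of $T$ annihilated by $z$. So there is a well-defined linear map $\theta:T\to T$ with
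$$\theta(x)=z'x_1\quad\text{whenever}\quad zx_1=z''x .$$
It commutes with $\End_A(T)$, annihilates $JT$, and takes values in $\soc T$. As $A$ is QF-1, $\theta$ is the action of an element of $A$, which by faithfulness lies in $\fs$. But on $Z$ the map $\theta$ acts through $E_{22}$ in the first case and through $E_{13}$ in the second. Neither is a linear combination of the $\rho_y$.
\end{proof}

\begin{prop}\label{exist} Let $A$ be connected, QF-1 and not self-injective. Then there exist $M$, $a$ and $b$ as in Proposition \ref{key}.
\end{prop}

\begin{proof} Call an edge \emph{plain} if it is both the only edge leaving its source and the only edge entering its target. The plain edges define an injective partial map $\sigma$ on the vertices.

\smallskip
\emph{Case 1: $\sigma$ is a permutation.} Then all edges are plain. Take $M=\bigoplus_zX_z$. If every $P(i)$ lay in $\add(M)$, then $P(i)$ would embed in $I(\sigma i)$ for all $i$. Since $\dim A=\dim DA$, the algebra would be self-injective. Hence $P(a)\notin\add(M)$ for some $a$. Dually, $I(b)\notin\add(M)$ for some $b$.

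Every arrow occurs in a longest nonzero product of arrows containing it. This product lies in $\fs$, so it is a path from some $i$ to $\sigma i$. Following the cycle of $\sigma$, we obtain a path back to $i$. Thus every arrow lies on an oriented cycle. As the quiver is connected, it contains a path from $b$ to $a$.

\smallskip
\emph{Case 2: $\sigma$ is not a permutation.} By a \emph{chain} we mean a sequence $b\edge\cdots\edge a$ of plain edges, possibly of length $0$, such that no plain edge enters $b$ or leaves $a$. Chains exist, and distinct chains have no common vertex. Each chain gives a path from $b$ to $a$ in the quiver.

Given a chain, if exactly one edge leaves $a$, let $f$ be its target. If exactly one edge enters $b$, let $q$ be its source. These edges are not plain, so at least two edges enter $f$ and at least two leave $q$. We claim that the chain can be chosen so that $f\neq b$ and $q\neq a$, whenever these vertices are defined.

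Suppose that at least two edges leave some vertex $q$. By Lemma \ref{edge}, each of them is the only edge entering its target. Their targets are therefore distinct, and each starts a chain. Choose one of these chains which does not end at $q$. Then $q\neq a$, and $f\neq b$ because only one edge enters $b$. If at least two edges enter some vertex, we argue dually. If neither situation occurs, then $f$ and $q$ are undefined for every chain. This proves the claim.

Now start from $\bigoplus_zX_z$. If $f$ is defined, replace the summands $X_z$ with $z$ entering $f$ by the single module $I(f)$. If $q$ is defined, replace those with $z$ leaving $q$ by $P(q)$. By Lemma \ref{edge} there is no edge $q\edge f$. So by (\ref{Phi}) the resulting module $M$ is tight, and its summands correspond to the parts of a partition of the set of edges.

If $P(a)\in\add(M)$, then by (\ref{Phi}) the set of edges leaving $a$ is one of these parts. In particular it is nonempty. It is not a single edge, since that edge would belong to the larger part attached to $f$. So it has at least two elements and $f$ is undefined. It must then be the part attached to $q$, contrary to $q\neq a$. Hence $P(a)\notin\add(M)$. Dually, $I(b)\notin\add(M)$.
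\end{proof}

\noindent\textbf{Proof of Theorem \ref{main1}:} If $A$ is self-injective and $T$ is faithful, then $A\in\add(T)$, and $\fadim T=\infty$ by Lemma \ref{basic}. So (1) implies (2), which implies (3).

Assume (3). A faithful module over a block of $A$ can be completed by the regular modules of the other blocks without changing its faithful dimension. So each block satisfies (3), and we may assume that $A$ is connected. By (3), $A$ is QF-1. If it were not self-injective, Propositions \ref{exist} and \ref{key} would give a faithful module of faithful dimension at most $n+2$. \qed

\section{Indecomposable modules of small dominant dimension}

In this section we prove Theorem \ref{main2}. We again move along a path in the quiver, but now we carry a single indecomposable module with us.

Let $L$ be the sum of the simple modules whose projective covers are not injective, and write
$$c(Y):=\codomdim Y=\inf\{i\mid\Ext_A^i(Y,L)\neq0\}.$$
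For an exact sequence $0\to Y'\to Y\to Y''\to0$, the long exact sequence of Ext groups gives
\begin{equation}\label{transfer}
\text{if } c(Y')>j,\text{ then}\quad c(Y)\leq j\iff c(Y'')\leq j .
\end{equation}

\begin{lem}\label{step} Let $S,S'$ be simple modules with $\Ext^1_A(S',S)\neq0$. Suppose that every indecomposable $Y$ with $c(Y)\leq j$ has a projective injective hull, and that one such $Y$ contains $S$. Then $S'$ is contained in an indecomposable module $Y'$ with $c(Y')\leq j+1$.
\end{lem}

\begin{proof} We may assume that $c(S')>j+1$. Choose an indecomposable $Y\supseteq S$ with $c(Y)\leq j$ of least dimension, and let $I$ be its injective hull.

Suppose first that $\Ext_A^1(S',Y)\neq0$. Then $Y$ is not injective, and $S'$ embeds in $I/Y$. The module $Y$ cannot map onto an indecomposable summand of the projective-injective module $I$, so $I\to I/Y$ is a projective cover. Also $I/Y$ has no projective summand, because $Y$ is essential in $I$. Since its syzygy $Y$ is indecomposable, so is $I/Y$. As $c(I/Y)=c(Y)+1$, we may take $Y'=I/Y$.

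Suppose now that $\Ext_A^1(S',Y)=0$. Let $E$ be a non-split extension with socle $S$ and top $S'$. The inclusion $S\to Y$ extends to an embedding $E\to Y$. In particular $Y\neq S$, so $c(S)>j$ by minimality. Hence $c(E)>j$.

By (\ref{transfer}), $Y/E$ has an indecomposable summand $Y_1$ with $c(Y_1)\leq j$. We have $\Ext^1_A(Y_1,E)\neq0$, since otherwise $Y_1$ would be a proper summand of $Y$. Thus $\Ext_A^1(Y_1,R)\neq0$ for some $R\in\{S,S'\}$.

If $R$ embeds in $Y_1$, put $Y'=Y_1$. Otherwise choose a non-split sequence $0\to R\to Y'\to Y_1\to0$. Then $R$ is the only submodule of $Y'$ of its isomorphism type, so it lies in one summand of any direct decomposition of $Y'$. As $Y_1$ is indecomposable and the sequence does not split, $Y'$ is indecomposable.

In both cases $R\subseteq Y'$ and $\dim Y'<\dim Y$, while $c(Y')\leq j$ by (\ref{transfer}). The minimality of $Y$ excludes $R=S$. So $R=S'$, as required.
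\end{proof}

\noindent\textbf{Proof of Theorem \ref{main2}:} Choose $a$ such that $P(a)$ is not injective. Whenever $I(v)$ is projective, define $v^+$ by $I(v)\cong P(v^+)$; there is then a path from $v^+$ to $v$. The partial map $v\mapsto v^+$ is injective, and $a$ is not in its image. Hence the sequence $a,a^+,a^{++},\dots$ stops at a vertex $b$ such that $I(b)$ is not projective. So there is a path $b=t_r\to\cdots\to t_0=a$ with $r\leq n-1$.

Suppose that every indecomposable $Y$ with $c(Y)\leq r$ has a projective injective hull. We have $c(L(a))=0$. Applying Lemma \ref{step} $r$ times, we find an indecomposable $Y\supseteq L(b)$ with $c(Y)\leq r$. Its injective hull has the summand $I(b)$, a contradiction.

Thus some indecomposable $Y$ satisfies $\domdim Y=0$ and $\codomdim Y\leq n-1$. Applying this to $A^{\rm op}$ and dualising gives $Z$. The last assertion follows, since both dimensions are infinite over a self-injective algebra. \qed

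\section{Applications to Thrall's problem}

We now return to the double centraliser property itself. For cellular algebras we need a little more of Ringel's theorem than Lemma \ref{edge}.

\begin{thm}[{\cite{R}}]\label{ringel} If $A$ is QF-1 and $e_j\fs e_i\neq0$, then $Ae_i$ or $e_jA$ has simple socle.
\end{thm}

\noindent\textbf{Proof of Theorem \ref{main3}:} Self-injective algebras are QF-1 and are closed under tensor products. So only the necessity of the conditions has to be shown.

(1) A cellular algebra has a symmetric Cartan matrix and a chain of ideals $0=J_0\subset J_1\subset\cdots$ ending in the whole algebra, with bimodule isomorphisms $J_s/J_{s-1}\cong W_s\otimes_KW_s'$ (\cite{GL}). The right module $W'_s$ is the twist of the cell module $W_s$ by the anti-involution, so $\soc W_s'\cong D(\soc W_s)$. The symmetry, the chain and this isomorphism pass to the basic algebra $A$. We use them much as in \cite{KX}.

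Suppose that $A$ is QF-1, and let $z:i\edge j$ be an edge. By Theorem \ref{ringel} and left-right symmetry, we may assume that $\soc Ae_i=Kz$. Take $s$ minimal with $J_se_i\neq0$. Then $z\in J_s\setminus J_{s-1}$, and $W_s$ embeds in $Ae_i$. Hence $\soc W_s\cong L(j)$, and the bimodule $J_s/J_{s-1}$ has socle $L(j)\otimes DL(j)$. This socle contains the image of $z=ze_i$, so $i=j$. Thus $P(i)$ embeds in $I(i)$. By the symmetry of the Cartan matrix, $P(i)\cong I(i)$.

So every edge is a loop. The sum $M$ of the modules $P(i)\cong I(i)$ over the vertices carrying an edge is faithful. If a vertex $t$ carried no edge, then $M$ would neither generate nor cogenerate $L(t)$, contrary to Corollary \ref{morita}. Hence $A$ is self-injective.

(2) Suppose that $A\otimes B$ is QF-1. The double centraliser of $T\otimes B$ is the tensor product of that of $T$ with $B$. So $A$ is QF-1, and likewise $B$. Suppose that $A$ is not self-injective. By Proposition \ref{exist}, there is a faithful $A$-module $M$ which does not generate some $P(a)$ and does not cogenerate some $I(b)$.

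If $B$ is not self-injective, choose in the same way a faithful $B$-module $N$ which does not cogenerate some indecomposable injective $I'$. The module $P(a)\otimes I'$ is indecomposable. Restricting to $A$ and to $B$, we see that the faithful module $M\otimes N$ neither generates nor cogenerates it. This contradicts Corollary \ref{morita}.

If $B$ is self-injective, it has no simple projective module, so its quiver contains an oriented cycle without repeated vertices. Call two indecomposable $A$-modules adjacent if there is a nonzero map between them in some direction. Since $A$ is connected, there is a shortest sequence $P(a)=Z_0,Z_1,\dots,Z_k=I(b)$ in which consecutive terms are adjacent. Its terms are pairwise non-isomorphic, and
\begin{equation}\label{far}
\Hom_A(Z_i,Z_j)=0\quad\text{for }|i-j|>1.
\end{equation}
For each consecutive pair choose one nonzero map. Let $\partial$ be the sum of these maps, viewed as an endomorphism of $Z:=\bigoplus_jZ_j$. By (\ref{far}), any two of them have zero composite. Place the $Z_j$ at vertices of the cycle so that each chosen map runs along one of its arrows. This makes $Z$ a module over $A\otimes B/{\rm rad}^2B$, on which the sum of the arrows of the cycle acts as $\partial$.

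Let $\psi=(\psi_{ij})$ be an endomorphism of this module. If $g:Z_i\to Z_j$ is a chosen map, then $\psi\partial=\partial\psi$ and (\ref{far}) give $\psi_{jj}g=g\psi_{ii}$. So the $\psi_{jj}$ are all invertible or all nilpotent. As the $Z_j$ are pairwise non-isomorphic, $\psi$ is invertible or nilpotent. Hence $Z$ is indecomposable. Its restriction to $A$ has the summands $P(a)$ and $I(b)$, so $M\otimes B$ neither generates nor cogenerates it. This again contradicts Corollary \ref{morita}.

The final assertion follows by applying (2) to the non-simple blocks of $A$. \qed

\medskip
\noindent\textbf{Proof of Theorem \ref{main4}:} We have $\fadim Q=g\geq2$, and $Q\in\add(T)$ for every faithful $T$. By Corollary \ref{morita}, $A$ is QF-1 if and only if $Q$ generates or cogenerates each indecomposable module.

Put $B=A/Q$ and $F=B\otimes^{\mathbf L}_A-$. Then $FQ=0$, and the projective $B$-modules are the modules in $\add(P)$. In the minimal projective resolution of an $A$-module $Z$, the projective-injective summands form a subcomplex $Q_\bullet$. The quotient is a minimal complex representing $FZ$.

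Suppose that $A$ is not QF-1, and let $Z$ be an indecomposable module neither generated nor cogenerated by $Q$. Then $FZ$ has a nonzero term in degree $0$. Also $Z$ contains a simple module $S$ with $\Hom_A(S,Q)=0$. Since $\domdim A=g$, we have $\Ext_A^i(S,A)=0$ for $i<g$. So $\pd S=g$, and hence $\pd Z=g$. The last term of the minimal resolution has no injective summand, so $FZ$ has length $g$.

The bounded complex $Q_\bullet[1]$ consists of injectives and has no term in degree $0$, so $\Hom_{D(A)}(Z,Q_\bullet[1])=0$. Therefore the map
$$\End_A(Z)\longrightarrow\Hom_{D(A)}(Z,FZ)\cong\End_{D(B)}(FZ)$$
is onto, and $FZ$ is indecomposable. Thus $B$ has strong global dimension at least $g$.

Conversely, suppose that $A$ is QF-1. Let $C=(C_l\to\cdots\to C_0)$ be an indecomposable minimal complex of projective $B$-modules with $C_l\neq0\neq C_0$. We show by induction on $l$ that $C\cong FZ$ for a module $Z$ cogenerated by $Q$. This gives $l\leq\pd Z<g$.

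For $l=0$ take $Z=C_0$. For $l>0$, let $C'=(C_l\to\cdots\to C_1)$, with $C_1$ in degree $0$. Every indecomposable summand of $C'$ has a nonzero term in degree $0$, as otherwise it would split off from $C$. By induction, $C'\cong FY$ for a submodule $Y$ of some $Q'\in\add(Q)$. By adjunction, the differential $C'\to C_0$ is induced by a map $Y\to C_0$. The cokernel $Z'$ of the resulting embedding $Y\to C_0\oplus Q'$ satisfies $FZ'\cong C$. So $FZ\cong C$ for an indecomposable summand $Z$ of $Z'$. Since $B\otimes_AZ=H_0(C)\neq0$, the module $Z$ is not generated by $Q$. It is therefore cogenerated by $Q$. \qed

\medskip
The construction below is the replication used in \cite{CIM} to produce higher Auslander algebras.

\begin{exmp}\label{counter} Let $H$ be the path algebra of $\bullet\to\bullet$, let $B=H^{\otimes4}$, and let $\nu=DB\otimes_B^{\mathbf L}-$. The third power of the derived Nakayama functor of $H$ sends $H$ to $H[1]$. Hence $\nu^3B\cong B[4]$. Set
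$$A:=\begin{pmatrix}B&DB&0\\0&B&DB\\0&0&B\end{pmatrix},$$
where the product of the two copies of $DB$ is zero. For a complex $X$ of $B$-modules and $t=0,1,2$, write $X^{(t)}$ for $X$ viewed over the $t$-th diagonal copy of $B$.

Each projective $B$-module $U$ gives, for $t=1,2$, a projective-injective $A$-module $Q_t(U)$ and a functorial exact sequence
$$0\to(\nu U)^{(t-1)}\to Q_t(U)\to U^{(t)}\to0 .$$
The remaining indecomposable projectives are the summands of $P=B^{(0)}$. The remaining indecomposable injectives are the summands of $(DB)^{(2)}$. In particular $\Hom_A(Q,P)=0$ and $A/Q=B$.

With $F$ as above, the exact sequences give $F(X^{(t)})\cong\nu^tX[t]$. Thus $F((DB)^{(2)})\cong B[6]$. So the minimal projective resolution $P_\bullet$ of $(DB)^{(2)}$ has non-injective summands exactly in degree $6$. The quiver of $A$ has no oriented cycles, so this resolution is finite, and it must end in degree $6$. As dominant dimension is left-right symmetric \cite{Mu}, $A$ is a higher Auslander algebra of global dimension $6$.

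The module $\tau\Omega^5(DA)$ embeds in $D\Hom_A(P_6,A)$. This injective module has its socle in the $0$-th copy of $B$, so it is projective. Hence $\pd\tau\Omega^5(DA)\leq5$.

Happel and Zacharia \cite{HZ} proved that an algebra has finite strong global dimension if and only if its bounded derived category is equivalent to $D^b(\mathcal H)$ for a hereditary abelian category $\mathcal H$. For indecomposable $X\in\mathcal H[i]$, the relation $\Hom(X,\nu X)\neq0$ forces $\nu X$ to lie in $\mathcal H[i]$ or $\mathcal H[i+1]$. This is incompatible with $\nu^3B\cong B[4]$. So $B$ has infinite strong global dimension, and $A$ is not QF-1 by Theorem \ref{main4}.

This disproves the conjecture of \cite{CM}. The same algebra satisfies both conditions of the finite test stated in \cite[Theorem C]{CM}. Indeed, $B^{(2)}$ is a quotient of an injective module and so has injective dimension at most $5$, and it has no composition factor in common with $B^{(0)}$. That test therefore needs an additional hypothesis.
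\end{exmp}

\end{document}
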